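\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\bs}{\boldsymbol}

\begin{document}
\begin{center}
{\bf The $\Delta$-isobar share of dielectron production in pion-nucleon
reactions: optimal bounds and a unitary spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The resonance content of the reaction $\pi N\to Ne^+e^-$ is analyzed at
fixed energy and dielectron mass $M$. Without a model or a truncation of
the partial waves, we determine exactly which multipoles are compatible with
a given unpolarized angular distribution. This gives optimal bounds on the
share of the $\Delta$ isobar and on the share of each parity. The bounds
stay optimal when the Born poles and analyticity in the angle are imposed.
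The distribution of a pure magnetic $\Delta$ is reproduced exactly by an
amplitude with 92\% $s$ wave and no $\Delta$, so dominance must be
decided dynamically. To this end the $\pi^-p\to ne^+e^-$ spectrum is
derived in closed form in a gauge-invariant model obeying Watson's theorem.
At 0.3 GeV/$c$ the $\Delta$ share falls from 0.59 at $M=0$ to 0.50 at
$M=0.15$ GeV and 0.23 at $M=0.25$ GeV. At 0.4 GeV/$c$ it is 0.23 already
at $M=0$.
\end{abstract}

\section{Introduction}

Inverse pion electroproduction (IPE), $\pi N\to Ne^+e^-$, probes baryon
currents at small time-like momentum transfer. Ierusalimov and Lykasov
\cite{IL} calculated it from tree graphs, predicted the mass spectrum, and
concluded that the $\Delta$ isobar dominates at pion momenta of
0.3--0.4 GeV/$c$. An older dispersion model indicates that the Born terms
gain weight as the mass grows \cite{BSN}. More recent calculations
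treat the second resonance region and the polarization of the virtual photon
\cite{SZF,ZNBG}. HADES has measured this polarization, and notes that its
data do not yet separate resonant from non-resonant production in a
model-independent way \cite{HADES}. Further measurements are proposed
\cite{Prop}.

In all this work the weight of a resonance is the output of a model. In
Sect.~3 we find everything that an unpolarized angular distribution implies
about this weight, at any energy and mass. It is known that an
angle-dependent phase mixes partial waves \cite{Svarc}, and Nikitin
\cite{Nik} described the resulting region of ambiguity for a measured
intensity. Theorem 1 extends that construction to a measured polarization
tensor, using a real form of Uhlmann's theorem \cite{Uhl}. To our knowledge
this extension, the parity bounds and the result on analytic amplitudes are
new.

In Sects.~4--6 the tree sum of \cite{IL} is replaced by a unitary amplitude.
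Its ingredients come from electroproduction \cite{CGLN,BDW,MAID}. What is
added here is a closed expression for the time-like spectrum and the
$\Delta$ share that follows from it. This second part is a model
calculation, and Sect.~3 does not depend on it.

\section{General formalism}

We work in the one-photon approximation and neglect the electron mass. Let
$m$ and $\mu$ be the nucleon and pion masses and $W$ the total energy. In
the c.m.s.\ the pion has four-momentum $k_\pi=(\omega,{\bf k})$ and the
photon $q_\gamma=(q_0,{\bf q})$, with $q_\gamma^2=M^2$. We put
$k=|{\bf k}|$, $q=|{\bf q}|$ and choose axes with $\hat{\bf q}=(0,0,1)$ and
$\hat{\bf k}=(\zeta,0,z)$, where $z=\cos\theta$ and $\zeta=\sin\theta$.
Angular averages are $\av{f}=\frac12\int_{-1}^1f\,dz$.

By $T$ invariance we may use the amplitude of $\gamma^*N\to\pi N$. Let $J_i$
be its Pauli matrix for a photon polarized along the axis $i$ of the
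photon rest frame. With $K=\bs\sigma\cdot\hat{\bf k}$ and
$Q=\bs\sigma\cdot\hat{\bf q}$, the standard decomposition \cite{CGLN,BDW} is
\begin{equation}
J_i=F_1\sigma_i-F_2KQ\sigma_i+(F_3Q+F_4K)\hat k_i\quad(i=1,2),\qquad
J_3=M(F_5Q+F_6K),
\label{F}
\end{equation}
where the normalization of $F_5,F_6$ is chosen for convenience. Equivalently,
$J_2=A_0+A_2\sigma_2$, $J_1=B_1\sigma_1+B_3\sigma_3$ and
$J_3=C_1\sigma_1+C_3\sigma_3$, with
\begin{align}
A_0&=i\zeta F_2, & B_1&=A_2+\zeta^2F_4, & C_1&=M\zeta F_6,\nonumber\\
A_2&=F_1-zF_2, & B_3&=\zeta(F_2+F_3+zF_4), & C_3&=M(F_5+zF_6).
\label{ABC}
\end{align}
We write $J=(A_0,A_2,B_1,B_3,C_1,C_3)$ and use the scalar product
$(J',J)=\av{\frac12\sum_i\tr J_i'^\dagger J_i}$.

For an electron emitted along ${\bf n}$ in the photon rest frame
\cite{KW,SZF},
\begin{equation}
\frac{d\sigma}{dM\,dz\,d\Omega_n}=\frac{\alpha q}{2\pi kM}
\,(\tr\rho-n_i\rho_{ij}n_j),\qquad
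\rho_{ij}=\tfrac12\Rea\tr J_iJ_j^\dagger .
\label{dist}
\end{equation}
An unpolarized experiment therefore measures the real symmetric tensor
$\rho(z)$ and nothing else. It consists of $\rho_{22}$ and a $2\times2$
block $\rho_\parallel$ with indices $1,3$. Integration over the angles gives
\begin{equation}
\frac{d\sigma}{dM}=\frac{8\alpha}{3}\,\frac{q}{kM}\,S,\qquad
S=(J,J)=\av{\tr\rho}.
\label{spec}
\end{equation}

The multipoles are the coefficients ${\cal M}=(T,J)/(T,T)$ of mutually
orthogonal angular functions $T$. We shall need five of them:
\begin{equation}
\begin{array}{llc}
 & T & (T,T)\\
E_{0+} & (0,1,1,0,0,0) & 2\\
L_{0+} & (0,0,0,0,0,1) & 1\\
M_{1+} & (2i\zeta,z,z,-\zeta,0,0) & 4\\
E_{1+} & (0,3z,3z,3\zeta,0,0) & 12\\
L_{1+} & (0,0,0,0,-\zeta,2z) & 2
\end{array}
\label{T}
\end{equation}
If $P$ projects on a set of multipoles, their \emph{share} of the spectrum
is $f=(PJ,PJ)/S$. The $\Delta$ is excited almost entirely through $M_{1+}$,
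and we define
\begin{equation}
f_\Delta=4|M_{1+}|^2/S .
\end{equation}
Unlike the square of a graph, this quantity does not depend on a separation
into resonance and background.

\section{Multipoles compatible with the angular distribution}

Fix $W$ and $M$, with $M>0$ and $q>0$, and let the measured tensor $\rho$ be
integrable, with $S>0$. An amplitude is called \emph{admissible} if its
tensor $\rho[J]$ equals $\rho$. For two tensors define
\begin{equation}
{\cal F}(\rho,\tau)=\sqrt{\rho_{22}\tau_{22}}
+\sqrt{\tr\rho_\parallel\tau_\parallel
+2\sqrt{\det\rho_\parallel\det\tau_\parallel}}\;.
\label{fid}
\end{equation}

\noindent$\bullet$ {\bf Lemma.} \emph{At fixed $z$, let $T$ have the tensor
$\tau$. The maximum of $\frac12\Rea\sum_i\tr T_i^\dagger J_i$ over all $J$
with tensor $\rho$ is ${\cal F}(\rho,\tau)$.}

\emph{Proof.} Collect the real and imaginary parts of $A_0,A_2$ in a vector
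${\bf A}\in\mathbb R^4$. Let $X$ be the real $2\times4$ matrix whose rows are
formed in the same way from $B_1,B_3$ and from $C_1,C_3$. Then
$\rho_{22}={\bf A}^2$ and $\rho_\parallel=XX^T$. By the polar decomposition,
all solutions of these equations are
\begin{equation}
{\bf A}=\sqrt{\rho_{22}}\,{\bf e},\qquad X=\rho_\parallel^{1/2}U,\qquad
{\bf e}^2=1,\quad UU^T=1.
\label{polar}
\end{equation}
We have to maximize ${\bf A}_T\cdot{\bf A}+\tr X_TX^T$. The first term gives
$\sqrt{\rho_{22}\tau_{22}}$. The second equals
$\tr(\rho_\parallel^{1/2}X_TU^T)$, and its maximum is the sum $s_1+s_2$ of
the singular values of $\rho_\parallel^{1/2}X_T$. These obey
$s_1^2+s_2^2=\tr\rho_\parallel\tau_\parallel$ and
$s_1^2s_2^2=\det\rho_\parallel\det\tau_\parallel$. $\square$

\medskip
\noindent$\bullet$ {\bf Theorem 1 (joint range of the multipoles).}
\emph{Let $P$ project on the span ${\cal V}$ of finitely many multipoles. An
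element $V\in{\cal V}$ equals $PJ$ for some admissible $J$ if and only if}
\begin{equation}
\Rea(T,V)\le\av{{\cal F}(\rho,\rho[T])}\quad\text{for all }T\in{\cal V}.
\label{supp}
\end{equation}
\emph{The share of ${\cal V}$ takes every value in $[0,f^{\max}]$ and no
other, where}
\begin{equation}
f^{\max}=\max_{T\in{\cal V},\,T\ne0}
\frac{\av{{\cal F}(\rho,\rho[T])}^2}{(T,T)\,S}.
\label{fmax}
\end{equation}
\emph{In particular, the exact range of the $\Delta$ share is}
\begin{equation}
0\le f_\Delta\le\frac1{4S}
\av{\sqrt{\rho_{11}}+\sqrt{(1+3\zeta^2)\rho_{22}}}^2 .
\label{fD}
\end{equation}

\emph{Proof.} We use Aumann's theorem \cite{Aum}. Let
${\cal Z}(z)\subset\mathbb R^N$ be closed sets, bounded by an integrable
function on an interval. Then the integrals of all measurable functions
with values in ${\cal Z}(z)$ form a convex compact set.

The coordinates of $PJ$ are integrals of linear functions of $J(z)$ with
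bounded coefficients. By Eq.~(\ref{polar}), the values of these integrands
at each $z$ form a compact set bounded by a constant times $\sqrt{\tr\rho}$.
Hence the set ${\cal K}$ of all attainable $PJ$ is convex and compact.

For $T\in{\cal V}$ we have $(T,PJ)=(T,J)$. The real part is maximized
separately at each $z$, and the maximizer can be chosen measurably, since
it is the maximum point of a continuous function on the compact set of pairs
$({\bf e},U)$, with measurable dependence on $z$. By the Lemma, the right-hand
side of Eq.~(\ref{supp}) is the support function of ${\cal K}$. A convex
compact set is determined by its support function, which proves the first
statement.

Since $-J$ is admissible together with $J$, the set ${\cal K}$ contains 0.
The norm thus takes on ${\cal K}$ all values from 0 to its maximum, which
is the maximum of the support function on the unit sphere. This is
Eq.~(\ref{fmax}). For $M_{1+}$, Eq.~(\ref{T}) gives $\tau_{11}=1$,
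$\tau_{22}=1+3\zeta^2$ and $\tau_{13}=\tau_{33}=0$, and Eq.~(\ref{fD})
follows. $\square$

\medskip
No finite set of multipoles has a positive lower bound on its share, but its
complement can have one. For example, taking ${\cal V}$ to be the spin-1/2
waves, $1-f^{\max}$ is the best lower bound on the share of spins $\ge3/2$.
For parity there are bounds on both sides.

\medskip
\noindent$\bullet$ {\bf Theorem 2 (parity).}
\emph{Let $\tilde\rho(z)$ be $\rho(-z)$ with the sign of $\rho_{13}$
reversed. The share $f_+$ of the positive-parity waves takes exactly the
values}
\begin{equation}
\frac{1-\varphi}2\le f_+\le\frac{1+\varphi}2,\qquad
\varphi=\frac{\av{{\cal F}(\rho,\tilde\rho)}}{S}.
\label{par}
\end{equation}
\emph{The lower bound is positive unless $\rho=\tilde\rho$ almost
everywhere.}

\emph{Proof.} The reflection $\Pi$: $\hat{\bf k}\to-\hat{\bf k}$ multiplies
the $\pi N$ wave of orbital momentum $l$ by $(-1)^l$. Positive parity means
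odd $l$, so $2f_+=1-(J,\Pi J)/S$. Restoring our axes by a rotation through
$\pi$ about $\hat{\bf q}$, we find
\[
(\Pi J)(z)=(-A_0,A_2,B_1,-B_3,-C_1,C_3)(-z).
\]
The tensor of $\Pi J$ is $\tilde\rho$, and the Lemma gives
$|(J,\Pi J)|\le\varphi S$.

Now choose any admissible $J$ for $z<0$. This fixes $\Pi J$ for $z>0$. There
take for $J$ the maximizer of the Lemma with $T=\Pi J$. The integrand of
$\Rea(J,\Pi J)$ is even in $z$, so $(J,\Pi J)=\varphi S$. Multiplying $J$ by
$e^{i\beta}$ for $z>0$, with $0\le\beta\le\pi$, changes this value
continuously to $-\varphi S$.

Finally, $\tr\rho+\tr\tilde\rho-2{\cal F}(\rho,\tilde\rho)$ is the least
squared distance between amplitudes with these two tensors. It vanishes only
if $\rho=\tilde\rho$. $\square$

\medskip
The extremal amplitudes above need not be smooth. The physical amplitude is
analytic in $z$ and has pion and nucleon poles with known residues. This
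knowledge does not narrow the ranges.

\medskip
\noindent$\bullet$ {\bf Theorem 3 (analytic amplitudes).}
\emph{Let ${\cal D}\supset[-1,1]$ be a domain symmetric about the real axis.
Suppose that for one admissible amplitude $J^0$ the functions
$F_1,\dots,F_6$ are analytic in ${\cal D}$, except for simple poles at real
points $z_t>1$ and $-z_u<-1$. Then every admissible $J$ is a limit in norm of
admissible amplitudes that have this analyticity and the same residues as
$J^0$.}

\emph{Proof.} The group $SO(4)$ acts transitively on the vectors ${\bf e}$
and on the matrices $U$ of Eq.~(\ref{polar}). Hence
${\bf A}={\bf A}^0e^{\Omega_1}$ and $X=X^0e^{\Omega_2}$, with bounded
measurable real antisymmetric $4\times4$ matrices $\Omega_{1,2}(z)$. Split
each of them into $2\times2$ blocks and put
\[
\nu(z)=(1-z^2)(z-z_t)(z+z_u).
\]
Keeping the antisymmetry, approximate in $L^2$ the entries of the diagonal
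blocks by $\nu$ times real polynomials, and those of the off-diagonal blocks
by $\zeta\nu$ times real polynomials. This is possible because $\nu$ and
$\zeta\nu$ are bounded and nonzero almost everywhere.

Let $J'$ be built from the approximants $\Omega'$. It is admissible, since
$e^{\Omega'}$ is orthogonal. It tends to $J$, since $J^0$ is bounded and
$\|e^{\Omega}-e^{\Omega'}\|\le\|\Omega-\Omega'\|$ for antisymmetric
matrices.

It remains to check the analyticity. Because $\zeta^2=1-z^2$, the diagonal
blocks of $e^{\Omega'}-1$ are $\nu$ times entire functions, and the
off-diagonal blocks are $\zeta\nu$ times entire functions. For $J^0$ the six
functions
\[
A_0/\zeta,\quad A_2,\quad B_1,\quad B_3/\zeta,\quad C_1/\zeta,\quad C_3
\]
are analytic in ${\cal D}$ apart from the two simple poles. By reflection,
so are the continuations of their real and imaginary parts from $[-1,1]$.
The off-diagonal blocks always connect a component that contains a factor
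$\zeta$ with one that does not. Therefore each of the six functions changes by
$1-z^2$ times a function analytic in all of ${\cal D}$, the poles being
cancelled by $\nu$. The only denominator that arises on solving
Eq.~(\ref{ABC}) for the $F_j$ is $\zeta^2$, in $F_4=(B_1-A_2)/\zeta^2$. The
changes of all $F_j$ are thus analytic in ${\cal D}$. $\square$

\medskip
Watson's theorem \cite{Wat} does not restrict an individual $\pi^-p$
multipole either. It gives the form
$r_1e^{i\delta_{1/2}}+r_3e^{i\delta_{3/2}}$ with real $r_1,r_3$, which covers
the complex plane whenever $\sin(\delta_{1/2}-\delta_{3/2})\neq0$. Further
constraints can come from polarized nucleons, other charge channels, limits
on the high partial waves, or dynamics connecting different $W$ and $M$. We
now use the last of these.

\section{One-nucleon and one-pion exchange graphs}

Consider $\gamma^*n\to\pi^-p$ with pseudovector $\pi NN$ coupling, including
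the contact term. We take $\kappa_p=-\kappa_n=\kappa$ for the anomalous
moments and one form factor $F(M^2)$ for all photon vertices. Let $E$ and
$E'$ be the proton and neutron energies, and put
\begin{gather}
w_\pm=W\pm m,\qquad x=\frac q{E'+m},\qquad y=\frac k{E+m},\qquad b=2kq,
\nonumber\\
D_s=w_+w_-,\qquad D_t=\mu^2-t=a_t-bz,\qquad D_u=m^2-u=a_u+bz,\\
a_t=2\omega q_0-M^2,\qquad a_u=2Eq_0-M^2,\qquad d=a_t+a_u=D_s-M^2.\nonumber
\end{gather}
The poles lie at $z_t=a_t/b$ and $-z_u=-a_u/b$.

The sum of the graphs consists of three separately gauge-invariant parts:
the charge part, and the anomalous-moment parts in the $u$ and $s$ channels.
We give them the weights $\eta,\kappa_u,\kappa_s$. As shown in the Appendix,
$F_j={\cal N}\bar F_j$, where
${\cal N}=\sqrt2\,egF\sqrt{(E+m)(E'+m)}/(8\pi W)$, $e^2=4\pi\alpha$, and
\begin{align}
\bar F_1&=\frac{(\eta+\kappa_u)w_-}{D_u}-\frac{\kappa_uw_+}{4m^2}
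+\frac{\kappa_sw_-^2}{4m^2w_+},\nonumber\\
\bar F_2&=-xy\left[\frac{(\eta+\kappa_u)w_+}{D_u}-\frac{\kappa_uw_-}{4m^2}
+\frac{\kappa_sw_+^2}{4m^2w_-}\right],\nonumber\\
\bar F_3&=2kx\left[\frac\eta{D_t}+\frac{\eta+\kappa_uw_+/2m}{D_u}\right],
\qquad
\bar F_4=-2ky\left[\frac\eta{D_t}+\frac{\eta-\kappa_uw_-/2m}{D_u}\right],
\nonumber\\
\bar F_5&=\eta\left(xv+\frac1{D_u}\right)
+\frac{\kappa_u}{2m}\left[\frac{2\omega-w_-+2xkz}{D_u}-\frac1{2m}\right]
+\frac{\kappa_sw_-}{4m^2w_+},\nonumber\\
\bar F_6&=-\eta y\left(v+\frac x{D_u}\right)
+\frac{\kappa_uy}{2m}\left[\frac{2kz+x(2\omega-w_+)}{D_u}+\frac x{2m}\right]
-\frac{\kappa_sxyw_+}{4m^2w_-}.
\label{Born}
\end{align}
Here $q_0v=(2kz-q)/D_t+(2kz+q)/D_u$.

The physical amplitude has $(\eta,\kappa_u,\kappa_s)=(1,\kappa,\kappa)$. The
isospin-3/2 projection keeps one third of the pion graph, two thirds of the
isovector $u$-channel graph, and nothing of the $s$-channel graph. Since half
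of the proton charge is isovector, the two isospin parts have the weights
\begin{equation}
I=\tfrac32:\ \left(\tfrac13,\tfrac23\kappa,0\right),\qquad
I=\tfrac12:\ \left(\tfrac23,\tfrac13\kappa,\kappa\right).
\label{iso}
\end{equation}
Their multipoles ${\cal M}^B_I$ follow from Eq.~(\ref{T}) with
$\av{P_l/D_t}=Q_l(z_t)/b$ and $\av{P_l/D_u}=(-1)^lQ_l(z_u)/b$, where
$P_l,Q_l$ are Legendre functions. For example, with $h=\frac23(Q_0-Q_2)$,
\begin{multline}
M^B_{1+}=-\frac{\cal N}{2b}\Big\{(\eta+\kappa_u)
\big[w_-Q_1(z_u)-xyw_+Q_2(z_u)\big]\\
+kx\Big[\eta h(z_t)+\Big(\eta+\frac{\kappa_uw_+}{2m}\Big)h(z_u)\Big]\Big\}.
\end{multline}

\section{$\Delta$ isobar and rescattering}

For elastic $\pi N$ scattering and $M<2\mu$, each isospin multipole must
carry the $\pi N$ phase, modulo $\pi$ \cite{Wat}. We retain the three largest
phases, those of $S_{11}$, $S_{31}$ and $P_{33}$, and set the others to zero.
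The non-resonant multipoles are given the $K$-matrix form \cite{MAID}
\begin{equation}
{\cal M}_I={\cal M}^B_I\,e^{i\delta_I}\cos\delta_I .
\label{Km}
\end{equation}
The isospin-3/2 part of $M_{1+}$ is instead taken in the form of \cite{CGLN},
\begin{equation}
(M_{1+})_{3/2}=-R\,\frac q{k^2}\,G(M^2)\,e^{i\delta_{33}}\sin\delta_{33},
\qquad G(0)=1,
\label{res}
\end{equation}
whose sign near the $\pi N$ threshold is that of the Born term. The small
resonant quadrupoles are neglected. Equation~(\ref{res}) already contains the
Dalitz decay of the isobar, so no separate term is added for it.

This amplitude satisfies Watson's theorem in every wave for the chosen
phases. It is gauge invariant, because only multipoles of the three physical
polarizations are modified. It is also regular at the endpoint $q=0$: the
electric and longitudinal multipoles of a wave, which are related there, are
multiplied by the same factor. Above $M=2\mu$ we use the same formulas and
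neglect the $\pi\pi$ absorptive part.

\section{Amplitude and cross section}

Only the five multipoles of Eq.~(\ref{T}) differ from their Born values. By
orthogonality the spectrum is given by Eq.~(\ref{spec}) with
\begin{equation}
S=S_B+\sum_T(T,T)\Big[\,|{\cal M}_{1/2}+{\cal M}_{3/2}|^2
-({\cal M}^B_{1/2}+{\cal M}^B_{3/2})^2\Big].
\label{S}
\end{equation}
The term $S_B$ sums the Born amplitude over all partial waves. For $j=t,u$
let
\[
L_j=\av{D_j^{-1}}=\frac1{2b}\ln\frac{a_j+b}{a_j-b},\qquad
I_j=\av{D_j^{-2}}=\frac1{a_j^2-b^2}.
\]
Averaging the traces in the Appendix with the help of $D_t+D_u=d$, we obtain
\begin{align}
S_B&=\frac{\alpha g^2F^2}{16\pi W^2}\,(t_0+\kappa t_1+\kappa^2t_2),
\label{SB}\\
t_0&=2\mu^2(4\mu^2-M^2)I_t+4\mu^2(2m^2+M^2)I_u+(4d+2M^2)L_u\nonumber\\
&\quad+(2M^2-8\mu^2+8\mu^4/d)(L_t+L_u),\nonumber\\
t_1&=\frac{2M^2}{D_s}\Big[1+\frac{M^2(4\mu^2-M^2)}d(L_t+L_u)
+(6\mu^2-2M^2-d)L_u+6\mu^2D_sI_u\Big],\nonumber\\
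t_2&=\frac2{m^2}\Big\{a_t-\mu^2
-\frac{m^2-M^2/4}{D_s}\,(D_s^2L_u-2D_s+a_u)\nonumber\\
&\quad-\frac{\mu^2M^2}{D_s}\big[(d+M^2/2-\mu^2)L_u-1\big]
+\mu^2M^2(2m^2+M^2/4)(I_u+D_s^{-2})\Big\}.\nonumber
\end{align}

\section{Results and discussion}

\noindent$\bullet$ {\bf What an angular distribution can show.}
A pure $M_{1+}$ amplitude has $\rho_{11}=1$, $\rho_{22}=1+3\zeta^2$ and no
longitudinal part. Exactly the same tensor is produced by
\begin{equation}
J'=(0,\xi,1,0,0,0),\qquad \xi=\sqrt{1+3\zeta^2}.
\label{mimic}
\end{equation}
Since $\Pi J'=J'$, this amplitude has only even $l$ and contains no $\Delta$.
With $\av\xi=\frac12+\frac{2\pi}{3\sqrt3}$, its $E_{0+}$ share is
\begin{equation}
\frac18\left(\frac32+\frac{2\pi}{3\sqrt3}\right)^2=0.917 .
\end{equation}
The remainder is almost all $d$ wave. Indeed, $(0,1+\zeta^2,1,0,0,0)$ has
$l\le2$, and $0\le\xi-1-\zeta^2\le1/12$, so the waves with $l>2$ carry at
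most $1/576$ of the cross section. The ambiguity is thus not caused by
implausibly large high partial waves.

Conversely, for isotropic unpolarized emission, $\rho_{ij}\propto\delta_{ij}$,
Eq.~(\ref{fD}) allows any $f_\Delta$ between 0 and $0.61$. Agreement with a
nearly isotropic distribution, such as that found in \cite{IL}, therefore
says little about the isobar.

The same applies in the region studied by HADES. A pure transverse electric
dipole transition of the $N(1520)$ has $\rho_{11}=1+3\zeta^2$ and
$\rho_{22}=1$. It is imitated by $(0,1,\xi,0,0,0)$, again with 91.7\% $s$
wave. Even perfect data of this shape would certify no more than 8.3\% of
spins $\ge3/2$. The dominance of spin 3/2 inferred in \cite{HADES} must
therefore rest on additional information, such as the two-pion analysis used
there.

\medskip
\noindent$\bullet$ {\bf Mass spectrum and $\Delta$ share.}
We use $m=0.939$ GeV, $\mu=0.1396$ GeV, $g^2/4\pi=13.7$ and $\kappa=1.853$.
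With $M$ in GeV, the form factors are
\[
F=\frac1{1-M^2/0.54},\qquad G=\frac{e^{0.22M^2}}{(1-M^2/0.71)^2}.
\]
The first reproduces the pion charge radius. The second is the MAID
$N\Delta$ magnetic form factor \cite{MAID}, continued to time-like momenta.
The value $R=0.0253$ corresponds to $\Ima M_{1+}^{3/2}=0.27$ GeV$^{-1}$ at
resonance, or $G_M^*(0)\simeq3.0$, with the isospin factor $\sqrt2/3$. For
the phases of $(S_{11},S_{31},P_{33})$ we take the rounded values
$(12^\circ,-16^\circ,90^\circ)$ at $W=1.232$ GeV and
$(13^\circ,-21^\circ,130^\circ)$ at $W=1.302$ GeV. Nothing is adjusted to
dielectron data.

Table~1 follows by substitution in Eqs.~(\ref{spec}) and (\ref{S}). In its
first row, for instance, $E_{0+}$, $E_{1+}$ and $M_{1+}$ add $-0.0035$,
$-0.0025$ and $+0.0478$ GeV$^{-2}$ to $S_B$.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\hline
$p_\pi$ & $M$ & $S_B$ & $S$ & $d\sigma/dM$ & $f_\Delta$ & $f_{\rm res}$\\
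GeV/$c$ & GeV & GeV$^{-2}$ & GeV$^{-2}$ & $\mu$b/GeV & & \\
\hline
0.30 & 0 & 0.079 & 0.120 & -- & 0.59 & 0.54\\
 & 0.10 & 0.083 & 0.122 & 9.9 & 0.55 & 0.50\\
 & 0.15 & 0.090 & 0.123 & 6.1 & 0.50 & 0.44\\
 & 0.20 & 0.100 & 0.125 & 3.9 & 0.40 & 0.35\\
 & 0.25 & 0.116 & 0.127 & 2.3 & 0.23 & 0.20\\
 & 0.293 & 0.137 & 0.131 & 0 & 0 & 0\\
\hline
0.40 & 0 & 0.079 & 0.055 & -- & 0.23 & 0.39\\
 & 0.15 & 0.088 & 0.065 & 3.2 & 0.18 & 0.31\\
 & 0.25 & 0.110 & 0.087 & 2.1 & 0.11 & 0.19\\
 & 0.363 & 0.169 & 0.161 & 0 & 0 & 0\\
\hline
\end{tabular}
\caption{Predictions for $\pi^-p\to ne^+e^-$ at $W=1.232$ GeV (upper part)
and $W=1.302$ GeV (lower part). The last row of each part is the endpoint.
The column $f_{\rm res}=4|(M_{1+})_{3/2}|^2/S$ refers to the resonant term
(\ref{res}) alone.}
\end{table}

At 0.3 GeV/$c$ the isobar supplies more than half of the yield only for
$M\lesssim0.15$ GeV, which is essentially the region covered by $\pi^0$
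Dalitz pairs. At 0.4 GeV/$c$ it does not reach one half at any tabulated
mass, with either definition of its share. There the resonant term interferes
destructively with the isospin-1/2 part of the same multipole. The vanishing
of $f_\Delta$ at the endpoint is the known quasithreshold behaviour
\cite{BSN}.

Since $S$ is nearly constant at 0.3 GeV/$c$, the spectrum is approximately
proportional to $q/M$, whereas the isobar alone gives $q^3G^2/M$. This can be
tested without an absolute normalization. We predict
$S(0.25\ {\rm GeV})/S(0)=1.06$, against $0.40$ for the isobar alone.

The model error is not rigorously bounded. We have omitted vector-meson
exchange, the crossed isobar, higher resonances and the differences between
the Born form factors. The conclusion is, however, insensitive to moderate
changes. At 0.3 GeV/$c$, changing the ratio of the $M_{1+}$ yield to the
rest by $\pm30\%$ gives $f_\Delta=0.41$--$0.56$ at $M=0.15$ GeV and
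$0.17$--$0.28$ at $M=0.25$ GeV. To reach $f_\Delta=1/2$ at the latter mass,
or at any tabulated mass at 0.4 GeV/$c$, the ratio would have to be more than
three times larger.

\section{Conclusion}

We have determined the exact set of multipoles compatible with an unpolarized
IPE angular distribution at given energy and mass. The optimal bounds on the
$\Delta$ share and on the parity shares are Eqs.~(\ref{fD}) and (\ref{par}).
They need no model, and they cannot be improved by the Born residues or by
analyticity in the angle. Such data can exclude the dominance of a
resonance, but by themselves they cannot establish it, whatever the
statistics.

The dependence on the mass does distinguish between dynamical mechanisms.
Equations~(\ref{S}) and (\ref{SB}) give the spectrum in closed form for a
gauge-invariant unitary amplitude. In this model the $\Delta$ dominance
reported in \cite{IL} holds at 0.3 GeV/$c$ for masses below about 0.15 GeV.
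It does not hold at higher masses or at 0.4 GeV/$c$.

\section{Appendix}

Let $p$ and $p'$ be the proton and neutron four-momenta and $\epsilon$ the
photon polarization. Put
\[
\Phi=\tfrac12[\slashed\epsilon,\slashed q_\gamma],\qquad
Y=\frac{2k_\pi-q_\gamma}{D_t}-\frac{2p-q_\gamma}{D_u},\qquad
Y\cdot q_\gamma=0 .
\]
After the Dirac equation is used, the graphs of Sect.~4 sum, up to a phase,
to $\sqrt2\,egF\,\bar u(p){\cal O}\gamma_5u(p')$ with
\begin{equation}
{\cal O}=\eta\Big(Y\cdot\epsilon+\frac\Phi{D_u}\Big)
-\frac{\kappa_u}{2m}\Big(\frac{\Phi\slashed k_\pi}{D_u}+\frac\Phi{2m}\Big)
-\frac{\kappa_s}{2m}\Big(\frac{\slashed k_\pi\Phi}{D_s}-\frac\Phi{2m}\Big).
\label{O}
\end{equation}
Each bracket vanishes for $\epsilon=q_\gamma$.

Write $\{\Gamma\}$ for the Pauli matrix corresponding to
$\bar u\Gamma\gamma_5u/\sqrt{(E+m)(E'+m)}$, and let
$n=2k_\pi\cdot q_\gamma=D_s-D_u=D_t+M^2$. Then $\{1\}=yK-xQ$. For a photon
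polarized along $i=1,2$,
\begin{align*}
Y\cdot\epsilon&=-2k\hat k_i(D_t^{-1}+D_u^{-1}),\qquad
\{\Phi\}=w_-\sigma_i+xyw_+KQ\sigma_i,\\
\{\slashed k_\pi\Phi\}&=w_-^2\sigma_i-xyw_+^2KQ\sigma_i,\\
\{[\Phi,\slashed k_\pi]\}&=-n(\sigma_i-xyKQ\sigma_i)
-2k\hat k_i(xw_+Q+yw_-K).
\end{align*}
For the longitudinal photon, $\epsilon=(q,q_0\hat{\bf q})/M$,
\begin{align*}
Y\cdot\epsilon&=-Mv,\qquad \{\Phi\}=M(Q-xyK),\qquad
\{\slashed k_\pi\Phi\}=M(w_-Q+xyw_+K),\\
\{[\Phi,\slashed k_\pi]\}&=-2M\big[(\omega+xkz)Q+y(\omega x+kz)K\big].
\end{align*}
Inserting these in Eq.~(\ref{O}) and comparing with Eq.~(\ref{F}) gives
Eq.~(\ref{Born}).

For the weights $(1,\kappa,\kappa)$ the terms $\Phi/2m$ cancel, and
$\tr\rho=\alpha g^2F^2{\cal T}/(16\pi W^2)$, where
\[
{\cal T}=\sum_\epsilon{\rm Tr}\big[(\slashed p+m){\cal O}
(\slashed p'-m)\bar{\cal O}\big]
={\cal T}_0+\kappa{\cal T}_1+\kappa^2{\cal T}_2 .
\]
For $\Gamma=1$, $\slashed r$ and $\slashed r\slashed r'$, the sum
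$\sum_\epsilon\Phi\Gamma\bar\Phi$ equals $-3M^2$,
$4(q_\gamma\cdot r)\slashed q_\gamma-M^2\slashed r$ and
$M^2(\slashed r\slashed r'-4r\cdot r')$, respectively. The scalar products are
\begin{gather*}
2p\cdot q_\gamma=D_u+M^2,\qquad 2p'\cdot q_\gamma=d,\qquad
2p\cdot p'=2m^2-t,\\
2p\cdot k_\pi=D_s-\mu^2,\qquad 2p'\cdot k_\pi=D_u+\mu^2 .
\end{gather*}
The traces then give
\begin{align*}
{\cal T}_0&=\frac{2\mu^2(4\mu^2-M^2)}{D_t^2}+\frac{4\mu^2(2m^2+M^2)}{D_u^2}
+\frac{4d+2M^2}{D_u}+\frac{2d(M^2-4\mu^2)+8\mu^4}{D_tD_u},\\
{\cal T}_1&=\frac{2M^2}{D_sD_u}\left[\frac{n(4\mu^2-n)}{D_t}
+2\mu^2\Big(1+\frac{3D_s}{D_u}\Big)\right],\\
{\cal T}_2&=\frac2{m^2}\Big[-t
-\frac{(m^2-M^2/4)n^2+\mu^2M^2(M^2/2-t)}{D_sD_u}\\
&\qquad\qquad
+\mu^2M^2\Big(2m^2+\frac{M^2}4\Big)\Big(\frac1{D_u^2}+\frac1{D_s^2}\Big)\Big].
\end{align*}
Their averages $\av{{\cal T}_j}$ are the functions $t_j$ of Eq.~(\ref{SB}).
As a check, at $W=1.232$ GeV, $M=0.2$ GeV and $z=1/2$, both these traces and
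the Pauli amplitudes (\ref{Born}) give ${\cal T}=4.492$.

\begin{thebibliography}{99}
\bibitem{IL} A.P.~Ierusalimov, G.I.~Lykasov, arXiv:1705.07446.
\bibitem{BSN} T.D.~Blokhintseva, Yu.S.~Surovtsev, M.~Nagy, hep-ph/9812241;
Yu.S.~Surovtsev, F.G.~Tkebuchava, Yad.\ Fiz.\ {\bf16} (1972) 1204.
\bibitem{SZF} E.~Speranza, M.~Z\'et\'enyi, B.~Friman, arXiv:1605.04954.
\bibitem{ZNBG} M.~Z\'et\'enyi, D.~Nitt, M.~Buballa, T.~Galatyuk,
arXiv:2012.07546.
\bibitem{HADES} R.~Abou Yassine et al.\ (HADES), arXiv:2205.15914.
\bibitem{Prop} R.~Abou Yassine et al.\ (HADES), arXiv:2609.37548.
\bibitem{Svarc} A.~\v Svarc et al., arXiv:1706.03211;
A.~\v Svarc, arXiv:2611.04542.
\bibitem{Nik} I.N.~Nikitin, \emph{On continuous ambiguities in
model-independent partial wave analysis}, hep-ph/9506267 and hep-ph/9506268.
\bibitem{Uhl} A.~Uhlmann, Rep.\ Math.\ Phys.\ {\bf9} (1976) 273.
\bibitem{CGLN} G.F.~Chew, M.L.~Goldberger, F.E.~Low, Y.~Nambu,
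Phys.\ Rev.\ {\bf106} (1957) 1345; S.~Fubini, Y.~Nambu, V.~Wataghin,
Phys.\ Rev.\ {\bf111} (1958) 329.
\bibitem{BDW} F.A.~Berends, A.~Donnachie, D.L.~Weaver,
Nucl.\ Phys.\ B {\bf4} (1967) 1.
\bibitem{MAID} D.~Drechsel, S.S.~Kamalov, L.~Tiator,
Eur.\ Phys.\ J.\ A {\bf34} (2007) 69; L.~Tiator, arXiv:1801.04777.
\bibitem{KW} N.M.~Kroll, W.~Wada, Phys.\ Rev.\ {\bf98} (1955) 1355.
\bibitem{Aum} R.J.~Aumann, J.\ Math.\ Anal.\ Appl.\ {\bf12} (1965) 1.
\bibitem{Wat} K.M.~Watson, Phys.\ Rev.\ {\bf95} (1954) 228.
\end{thebibliography}
\end{document}
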